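# A short proof that Hamiltonicity is polynomial in graphs of bounded independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedličková and Kratochvíl proved that Hamiltonian Path, Hamiltonian Cycle and Hamiltonian-ℓ-Linkage are solvable in polynomial time on graphs of bounded independence number. We give a one-page proof. Number the vertices arbitrarily and give the edge $uv$ length $|u-v|$. By Ramsey's theorem, a shortest solution leaves each initial segment of the numbering only a bounded number of times, so a left-to-right dynamic program finds it. A separate elementary argument gives a polynomial kernel.

## 1. Introduction

Graphs are finite, simple and undirected. We write $n$ for the number of vertices of $G$, $E$ for its edge set and $\alpha(G)$ for its independence number. Throughout, $k\ge2$ and $\ell\ge1$.

An instance of **Hamiltonian-ℓ-Linkage** is a graph $G$ with distinct *terminals* $s_1,t_1,\dots,s_\ell,t_\ell$. A *solution* is a set of $\ell$ vertex-disjoint paths, the $j$-th joining $s_j$ to $t_j$, that together contain every vertex. The question is whether a solution exists.

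### Previous results

Jedličková and Kratochvíl [9] solved this problem in time $O(n^{f(k,\ell)})$ when $\alpha(G)<k$, and stated the estimate $f(k,\ell)=O((k+1)!\,\ell)$. Polynomial algorithms for Hamiltonian Path and Hamiltonian Cycle follow. These problems had been open even for $\alpha(G)\le3$.

Their proof has two stages. The first combines the Thomas–Wollan linkage theorem [12], Menger's theorem and the method of Chvátal and Erdős [4] to handle highly connected graphs. The second recurses on small vertex cuts, enumerating the ways in which a solution can pass through each cut.

Fomin, Golovach, Jedličková, Kratochvíl, Sagunov and Simonov [7] improved the running time to
$$2^{(2\ell)^{O(k)}k^{O(k^2)}}\,n^{O(1)},$$
as part of a more general theorem on topological minors. They also decompose the graph into highly connected pieces and use the Thomas–Wollan theorem. These are the only proofs for general $k$ that I know of.

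### What is new

The main contribution is a new proof of the theorem of [9], at full strength and with a smaller exponent. Its only external ingredient is the following.

**Ramsey's theorem** (with the bound of Erdős and Szekeres [6]). *There is an integer $R(k,k)\le 4^{k-1}$ such that every red/blue colouring of the pairs of an $R(k,k)$-element set has a $k$-element subset whose pairs all have the same colour.*

**Theorem 1.** *Fix $k$ and $\ell$. On graphs with $\alpha(G)<k$, Hamiltonian-ℓ-Linkage is solvable in time $O(n^{2\ell R(k,k)+2})$. Hamiltonian Path and Hamiltonian Cycle are solvable in time $O(n^{2R(k,k)+2})$.*

Section 2 contains the entire proof. It consists of one exchange argument and a dynamic program with three rules. It uses no connectivity, separators or linkage theorems, and no induction on $k$.

Section 3 is independent of Section 2. It shows that fixed-parameter tractability also has an elementary proof, and it replaces the doubly exponential bound above by an exponential of a polynomial.

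**Theorem 2.** *Given $k$ and an instance of Hamiltonian-ℓ-Linkage with $\alpha(G)<k$, one can compute an equivalent instance with $O(\ell^2k^7)$ vertices and independence number less than $k$. This takes time $n^{O(1)}$, with an absolute exponent. Hence the problem is solvable in time $2^{O(\ell^2k^7)}+n^{O(1)}$.*

To my knowledge Theorem 2 is new. It does not subsume [7], which treats more problems and needs no promise on $\alpha(G)$.

### Borrowed ideas

Reversing a subpath is the classical 2-opt move [5]. Finding an edge among the predecessors of many vertices of a path goes back to [4]. Jooken and Zamfirescu [10] combine Ramsey's theorem with such reversals to obtain a second Hamiltonian path from a given one, and the bound on entries into a clique in Lemma 5 is essentially their argument. Recording only the ends of partial paths is standard in dynamic programming on graphs of bounded width. The new step in the proof of Theorem 1 is Lemma 3: for every vertex order, some *solution* has bounded width, although the graph need not.

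Section 3 uses a closure in the sense of Bondy and Chvátal [3]. Ainouche and Christofides [1] gave a related closure for Hamiltonian cycles, based on common neighbours and independent sets. The partition into cliques around an independent set follows Koana, Komusiewicz and Sommer [11].

## 2. Proof of Theorem 1

A *cover* of a graph is a set of vertex-disjoint paths that together contain all its vertices. One-vertex paths are allowed. The *signature* of a cover is the set of end pairs $\{a,b\}$ of its paths, where $a=b$ for a one-vertex path. Thus a solution is a cover with signature $\{\{s_1,t_1\},\dots,\{s_\ell,t_\ell\}\}$.

Name the vertices $1,\dots,n$ in any order and write $[i]=\{1,\dots,i\}$. The *restriction* of a cover to $[i]$ is obtained by deleting all vertices larger than $i$. Put $r=R(k,k)$ and $w=\ell r$. Call a cover *narrow* if each of its restrictions has at most $w$ paths.

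**Lemma 3.** *Let $\alpha(G)<k$. For every cover of $G$ by at most $\ell$ paths, there is a narrow cover with the same signature.*

*Proof.* Give each edge $uv$ length $|u-v|$. Among the covers with the given signature, take one of minimum total length. Fix $i$ and a path $P$ of this cover, and orient $P$. An *exit* is a step of $P$ from a vertex $x\le i$ to a vertex $y>i$.

Suppose that $P$ has $r$ exits $x_1y_1,\dots,x_ry_r$, in this order. Colour a pair of indices $\{p,q\}$ blue if $x_px_q\in E$, and red otherwise. By Ramsey's theorem, some $k$ indices form a monochromatic set. It is blue, because $\alpha(G)<k$. For the same reason, two of the corresponding $k$ vertices $y_p$ are adjacent. So there are $p<q$ with $x_px_q\in E$ and $y_py_q\in E$.

Reverse the subpath from $y_p$ to $x_q$:
$$\cdots x_p\,(y_p\cdots x_q)\,y_q\cdots\quad\longrightarrow\quad\cdots x_p\,(x_q\cdots y_p)\,y_q\cdots. \tag{1}$$
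The result is a path with the same vertices and the same ends. The edges $x_py_p,x_qy_q$ have been replaced by $x_px_q,y_py_q$. With $m=i+\tfrac12$ we have $x_p,x_q<m<y_p,y_q$, so
$$
\begin{aligned}
|x_p-x_q|+|y_p-y_q|&<(m-x_p)+(m-x_q)+(y_p-m)+(y_q-m)\\
&=(y_p-x_p)+(y_q-x_q).
\end{aligned}
$$
The total length has decreased, a contradiction.

Hence $P$ has at most $r-1$ exits. Each maximal subpath of $P$ inside $[i]$, except possibly the last, is followed by an exit. So $P$ contributes at most $r$ paths to the restriction to $[i]$, and this restriction has at most $\ell r$ paths. ∎

**The algorithm.** Let $T_i$ be the set of signatures of narrow covers of the subgraph induced by $[i]$. Then $T_0=\{\varnothing\}$. To compute $T_i$, apply one of the following rules to each signature in $T_{i-1}$, in all possible ways, and keep the results that have at most $w$ pairs.

1. Add the pair $\{i,i\}$.
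2. Replace a pair $\{a,b\}$ with $bi\in E$ by $\{a,i\}$.
3. Replace two different pairs $\{a,b\},\{c,d\}$ with $bi,ci\in E$ by $\{a,d\}$.

**Correctness.** The covers of $[i]$ are exactly those obtained from a cover of $[i-1]$ by adding $i$ as a new path, appending it to a path, or using it to join two paths. The three rules describe the effect on the signature. The new cover is narrow exactly when the old one is narrow and the new one has at most $w$ paths. So the rules compute $T_i$.

Every member of $T_n$ is the signature of a cover of $G$. By Lemma 3, $T_n$ contains the signature of every cover with at most $\ell$ paths. Therefore:

- The linkage instance has a solution if and only if $\{\{s_1,t_1\},\dots,\{s_\ell,t_\ell\}\}\in T_n$.
- Taking $\ell=1$, the graph has a Hamiltonian path if and only if $T_n$ contains a signature of the form $\{\{s,t\}\}$.
- It has a Hamiltonian cycle if and only if $n\ge3$ and $T_n$ contains such a signature with $st\in E$.

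**Running time.** For $n\ge2$, each $T_i$ has at most $\left(\binom{n+1}{2}+1\right)^w\le n^{2w}$ members. Each member produces $O(w^2)$ candidates, and duplicates are removed by sorting. For fixed $k$ and $\ell$, the $n$ steps take time $O(n^{2w+1}\log n)=O(n^{2w+2})$. This proves Theorem 1. ∎

**Remark.** Since $T_n$ lists the signatures of all covers with at most $\ell$ paths, it also decides the other problems of [9]: Hamiltonian connectedness, Hamiltonian-ℓ-Linkedness and ℓ-Path-Cover. Taking $\ell=k-1$ gives the path cover number. Indeed, choosing one end from each path of a minimum cover gives an independent set, so such a cover has fewer than $k$ paths.

## 3. A polynomial kernel

Fix an instance with $\alpha(G)<k$, and put
$$L=\ell+1,\qquad c=2Lk^2.$$
A non-edge $uv$ is *safe* if $G$ and $G+uv$ have the same answer. We will add safe edges, which does not increase the independence number, and then delete redundant vertices.

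To prove that $uv$ is safe, we need only consider a solution in $G+uv$ that uses $uv$. Deleting this edge leaves a cover $\mathcal C$ of $G$ by $L$ paths, in which $u$ and $v$ are ends. To *extract* a path $S$ of $G$ means to find a cover of $G-V(S)$ with the same signature as $\mathcal C$. It suffices to extract a path $S$ from a neighbour of $u$ to a neighbour of $v$, since $uSv$ can then take the place of $uv$. The next two proofs start from such a cover $\mathcal C$, with its paths oriented arbitrarily.

**Lemma 4.** *If non-adjacent vertices $u,v$ have at least $c$ common neighbours, then $uv$ is safe.*

*Proof.* Some path $P\in\mathcal C$, say from $s$ to $t$, has at least $2k^2-2\ge k(2k-1)$ common neighbours of $u,v$ among its internal vertices. Split the first $k(2k-1)$ of them, in their order along $P$, into $k$ consecutive blocks of size $2k-1$. Write $x^-$ and $x^+$ for the predecessor and successor of $x$ on $P$.

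A *right partner* of $x$ is a later vertex $y$ of the same block with $x^-y^-\in E$. A *left partner* of $x$ is an earlier vertex $y$ of the same block with $x^+y^+\in E$.

In one block, the vertices without a right partner have pairwise non-adjacent predecessors, so there are at most $k-1$ of them. Likewise, at most $k-1$ have no left partner. We can therefore choose in each block a vertex with partners of both kinds.

Two of the $k$ chosen vertices are adjacent, say $a$ and $b$, with $a$ before $b$. Let $a'$ be a right partner of $a$ and $b'$ a left partner of $b$. Then $a,a',b',b$ occur in this order on $P$. Writing $P[x,y]$ for the subpath traversed from $x$ to $y$, in either direction, replace $P$ by
$$P[s,a^-]\;\;P[(a')^-,a]\;\;P[b,(b')^+]\;\;P[b^+,t].$$
The three joins are the edges $a^-(a')^-$, $ab$ and $(b')^+b^+$. This extracts $S=P[a',b']$, whose ends are common neighbours of $u$ and $v$. ∎

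**Lemma 5.** *Let $A,B$ be disjoint cliques joined by a matching of more than $4Lk$ edges. Then every non-edge $uv$ with $u\in A$ and $v\in B$ is safe.*

*Proof.* Keeping its signature, choose $\mathcal C$ to maximize the number of its edges that lie inside $A$ or inside $B$.

Suppose that one path enters $A$ at least $k$ times, by steps $x_jy_j$ with $x_j\notin A$ and $y_j\in A$. Two of the $x_j$ are adjacent, and all the $y_j$ are pairwise adjacent. The reversal (1) then removes two uncounted edges and creates an edge inside $A$, a contradiction. So each path has at most $k$ maximal subpaths inside $A$.

Call a vertex of $A$ *loose* if it is internal to one of these subpaths. At most $2Lk$ vertices of $A$ are not loose. The same definition and bound apply to $B$. Hence some matching edge $ab$, with $a\in A$ and $b\in B$, has both ends loose.

Remove $a$ and join its two path-neighbours, which lie in the clique $A$. Do the same for $b$. This extracts $S=ab$. The vertices $u,v$ are ends of paths, so they are not loose. Thus $u\ne a$ and $v\ne b$, and so $ua,bv\in E$. ∎

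*Proof of Theorem 2.*

**Adding edges.** Perform the following steps, and restart whenever an edge is added.

1. If two non-adjacent vertices have at least $c$ common neighbours, join them. This is safe by Lemma 4.
2. By local search, find an independent set $I$ that cannot be enlarged by adding a vertex or by exchanging one vertex for two. For $v\in I$, let $Q_v$ consist of $v$ and the vertices whose only neighbour in $I$ is $v$. These sets are disjoint, and they are cliques by the choice of $I$.
3. For all distinct $u,v\in I$, find a maximal matching between $Q_u$ and $Q_v$. If it has more than $4Lk$ edges, add $uv$. This is safe by Lemma 5.

There are at most $n^2$ rounds, each taking polynomial time. Consider the last round, in which no edge is added.

Let $X$ consist of the terminals, the ends of the edges of all the matchings, and the vertices lying in no $Q_v$. A vertex of the last kind is a common neighbour of two vertices of $I$. Since $|I|<k$ and steps 1 and 3 add no edge,
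$$|X|\le 2\ell+(8Lk+c)\binom k2=O(\ell k^4).$$
The matchings are maximal, so every vertex of $Q_v\setminus X$ has all its neighbours in $Q_v\cup X$.

**Finding twins.** Fix $v\in I$. Call $x\in X\setminus Q_v$ *partial* if it has a non-neighbour $y\in Q_v$. All neighbours of such an $x$ in $Q_v$ are common neighbours of $x$ and $y$, so there are fewer than $c$ of them.

Let $W_v$ be the set of vertices of $Q_v\setminus X$ with no partial neighbour. It contains all but at most $c|X|$ vertices of $Q_v\setminus X$. All vertices of $W_v$ have the same closed neighbourhood, namely $Q_v$ together with the non-partial vertices of $X\setminus Q_v$.

**Deleting twins.** We claim that if $|W_v|\ge2|X|+2$, then deleting a vertex $z\in W_v$ does not change the answer.

In a solution for $G$ or for $G-z$, at most $2|X|$ vertices have a path-neighbour in $X$. So some $y\in W_v\setminus\{z\}$ has none. As $y$ is not a terminal, it has two path-neighbours, both in $Q_v$.

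- Given a solution for $G-z$, insert $z$ between $y$ and one of these neighbours. This gives a solution for $G$.
- Given a solution for $G$, interchange $y$ and $z$. This is an automorphism of $G$ that fixes the terminals and preserves $Q_v$. Now both path-neighbours of $z$ lie in $Q_v$. Removing $z$ and joining them gives a solution for $G-z$.

The properties used here survive such deletions, so we may shrink every $W_v$ to at most $2|X|+1$ vertices. The remaining graph has
$$N\le |X|+(k-1)\big((c+2)|X|+1\big)=O(\ell^2k^7)$$
vertices, and its independence number is still less than $k$.

Finally, solve this instance in time $2^NN^{O(1)}$ by the Bellman–Held–Karp dynamic program [2, 8]: build the paths one after another, recording the set of used vertices, the current vertex and the index of the current path. ∎

Taking $\ell=1$ and trying all pairs of ends solves Hamiltonian Path and Hamiltonian Cycle in time $2^{O(k^7)}n^{O(1)}$.

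## References

1. A. Ainouche and N. Christofides, Semi-independence number of a graph and the existence of Hamiltonian circuits, *Discrete Appl. Math.* 17 (1987), 213–221.
2. R. Bellman, Dynamic programming treatment of the travelling salesman problem, *J. ACM* 9 (1962), 61–63.
3. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976), 111–135.
4. V. Chvátal and P. Erdős, A note on Hamiltonian circuits, *Discrete Math.* 2 (1972), 111–113.
5. G. A. Croes, A method for solving traveling-salesman problems, *Oper. Res.* 6 (1958), 791–812.
6. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.
7. F. V. Fomin, P. A. Golovach, N. Jedličková, J. Kratochvíl, D. Sagunov and K. Simonov, Path cover, Hamiltonicity, and independence number: an FPT perspective, *STOC 2026*; arXiv:2403.05943.
8. M. Held and R. M. Karp, A dynamic programming approach to sequencing problems, *J. SIAM* 10 (1962), 196–210.
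9. N. Jedličková and J. Kratochvíl, Hamiltonian path and Hamiltonian cycle are solvable in polynomial time in graphs of bounded independence number, arXiv:2309.09228.
10. J. Jooken and C. T. Zamfirescu, Counting Hamiltonian paths between prescribed vertices in traceable graphs with a forbidden induced subgraph, arXiv:2606.02279.
11. T. Koana, C. Komusiewicz and F. Sommer, Exploiting c-closure in kernelization algorithms for graph problems, arXiv:2005.03986.
12. R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, *European J. Combin.* 26 (2005), 309–324.
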